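# The Generalized Generating Hypothesis: a sharp form and its dual

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estrada, Fu, Herzog and Odabaşı proved that the $\lambda$-th inductive power of a ghost ideal is an object ideal in a locally $\lambda$-presentable Grothendieck category, under a generation hypothesis. We remove that hypothesis and local presentability, pass to exact categories, and show that the exponent is optimal. We then treat the dual statement, which they left open. The powers of the phantom ideal always intersect in the ideal of maps factoring through flat modules. They reach it at stage $\omega$ over coherent rings and at stage $\omega_1$ over countable rings, and $\omega_1$ is optimal. For general coghost ideals, uniform convergence is false, while convergence at each module follows from "Ord is Woodin". That principle therefore implies that every cotorsion pair over every ring is complete.

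## 1. Introduction

Write $\operatorname{Ext}$ for $\operatorname{Ext}^1$. As in [EFHO], Ext groups in exact categories are assumed to be sets. For an additive class $\mathcal C$, let $\langle\mathcal C\rangle$ be the ideal of maps factoring through an object of $\mathcal C$. For an ideal $\mathcal J$, put $\operatorname{Ob}\mathcal J=\{X:1_X\in\mathcal J\}$.

Let $\alpha\ge1$ be an ordinal. An *$\alpha$-chain in $\mathcal J$* is a continuous direct system $(X_\xi)_{\xi\le\alpha}$ with every $X_\xi\to X_{\xi+1}$ in $\mathcal J$. The *inductive power* $\mathcal J^{(\alpha)}$ is the ideal generated by the composites $X_0\to X_\alpha$. The *projective power* $\mathcal J^{\alpha}$ is defined dually, using continuous inverse systems, which we call *towers*. Both sequences of powers decrease, and all their terms contain $\langle\operatorname{Ob}\mathcal J\rangle$.

The *ghost* and *coghost* ideals of a class $\mathcal S$ of objects are
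$$\mathfrak g_{\mathcal S}=\{f:\operatorname{Ext}(S,f)=0\ \ \forall S\in\mathcal S\},\qquad \mathfrak c_{\mathcal S}=\{f:\operatorname{Ext}(f,S)=0\ \ \forall S\in\mathcal S\}.$$
Their classes of objects are $\mathcal S^\perp$ and ${}^\perp\mathcal S$. Modules are left modules unless stated otherwise. The *phantom ideal* $\Phi$ of a ring $R$ consists of the maps $f$ with $\operatorname{Tor}_1^R(-,f)=0$.

### Previous results

The main theorem of [EFHO] is the following. Statements and numbering refer to the arXiv version.

> **[EFHO, Theorem 7.5].** Let $\lambda$ be an infinite regular cardinal and $\mathcal A$ a locally $\lambda$-presentable Grothendieck category. Let $\mathcal S$ be a set of $\lambda$-presentable objects such that ${}^\perp(\mathcal S^\perp)$ contains a generating set. Then $\mathfrak g_{\mathcal S}^{(\lambda)}=\langle\mathcal S^\perp\rangle$.

Its proof uses the Enochs–Šťovíček bound on lengths of filtrations [Št]. The authors note that they cannot dualize it, for lack of a corresponding theory of cofiltrations (Remark 7.7). Their Problem 9.10 asks:

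* **(Q1)** Is $\bigcap_\alpha\Phi^\alpha=\langle\mathrm{Flat}\rangle$?
* **(Q2)** Given $M$, for which $\alpha$, if any, is $\Phi^\alpha(-,M)=\langle\mathrm{Flat}\rangle(-,M)$?
* **(Q3)** Is there an $\alpha$ with $\Phi^\alpha=\langle\mathrm{Flat}\rangle$?

Fu and Herzog [FH] obtained a finite $\alpha$ for semiprimary rings, and for right coherent rings whose cotorsion modules have pure-injective coresolutions of bounded finite length.

The dual problem is related to Salce's question [Sa] of whether all cotorsion pairs are complete. Eklof and Shelah [ES] proved it consistent that $\mathbb Q$ has no ${}^\perp\mathbb Z$-precover. Cox [C] proved it consistent, relative to Vopěnka's principle, that every cotorsion pair satisfying a closure condition is generated by a set, hence complete. His condition holds over hereditary rings. He left open whether some ring has a cotorsion pair that is provably incomplete in ZFC.

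### New results

We use the following condition on an exact category. It is Hypothesis 6.1 of [EFHO], for all ordinals.

**(T)** Every continuous well-ordered system with inflations $A_\alpha\to A_{\alpha+1}$ has a colimit, and $A_0\to\varinjlim A_\alpha$ is an inflation.

Condition (T) holds in every Grothendieck category, in every efficient exact category [SŠ], in the category of flat modules, and for the pure exact structure on modules. An object $S$ is *$\lambda$-presentable* if $\operatorname{Hom}(S,-)$ preserves the $\lambda$-directed colimits that exist.

**Theorem A.** *Let $\lambda$ be an infinite regular cardinal.*

1. *Let $\mathcal A$ be an exact category satisfying (T). For every set $\mathcal S$ of $\lambda$-presentable objects,*
$$\mathfrak g_{\mathcal S}^{(\lambda)}=\langle\mathcal S^\perp\rangle.$$
*More generally, let $\mathcal M$ be a set of morphisms with $\lambda$-presentable codomains, and put $\mathcal J=\{f:\operatorname{Ext}(m,f)=0\ \forall m\in\mathcal M\}$. Then $\mathcal J^{(\lambda)}=\langle\operatorname{Ob}\mathcal J\rangle$.*
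2. *For every ordinal $1\le\theta\le\lambda$ there are $\mathcal A$ and $\mathcal S$, satisfying all the hypotheses of [EFHO, Theorem 7.5], such that $\theta$ is the least ordinal with $\mathfrak g_{\mathcal S}^{(\theta)}=\langle\mathcal S^\perp\rangle$.*

**Theorem B.** *Let $R$ be a ring.*

1. $\bigcap_\alpha\Phi^\alpha=\langle\mathrm{Flat}\rangle$.
2. *If $R$ is right coherent, then $\Phi^\omega=\langle\mathrm{Flat}\rangle$.*
3. *If $R$ is countable, then $\Phi^{\omega_1}=\langle\mathrm{Flat}\rangle$. There is a countable commutative ring for which no countable exponent suffices.*
4. *If $\kappa$ is weakly compact and $|R|,|M|<\kappa$, then $\Phi^\kappa(-,M)=\langle\mathrm{Flat}\rangle(-,M)$.*

This settles (Q1) for all rings, and (Q2) and (Q3) for right coherent rings and countable rings. It also gives bounds on cofiltrations. Call $Z$ *$\alpha$-cofiltered by $\mathcal C$* if $Z=Z_\alpha$ for a tower of surjections in which $Z_0$ and all $\ker(Z_{\xi+1}\to Z_\xi)$ lie in $\mathcal C$.

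**Corollary B′.** *Over a right coherent ring, the cotorsion modules are exactly the direct summands of modules $\omega$-cofiltered by pure-injectives. Over a countable ring the same holds with $\omega_1$ in place of $\omega$.*

The principle "Ord is Woodin" is recalled in Section 6. It is equivalent to the weak Vopěnka principle [W], and it is consistent if a Woodin cardinal is.

**Theorem C.**

1. *There are a countable commutative ring and a pure-injective module $S$ such that $\mathfrak c_{\{S\}}^\alpha\ne\langle{}^\perp S\rangle$ for every ordinal $\alpha$.*
2. *Assume Ord is Woodin. For every ring, every class $\mathcal S$ of modules and every module $M$, there is a $\kappa$ with $\mathfrak c_{\mathcal S}^\kappa(-,M)=\langle{}^\perp\mathcal S\rangle(-,M)$. Moreover, every cotorsion pair in every module category is complete.*
3. *In the model of [ES], no such $\kappa$ exists for $R=\mathbb Z$, $\mathcal S=\{\mathbb Z\}$, $M=\mathbb Q$.*

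So, if a Woodin cardinal is consistent, convergence at each module is independent of ZFC, and Cox's question has a negative answer.

## 2. Proof of Theorem A

### Part (1)

The first assertion is the case $\mathcal M=\{1_S:S\in\mathcal S\}$ of the second. Steps 1 and 2 are a form of the small object argument; compare [ET], [SŠ] and [EFHO, Theorems 3.6 and 6.2]. Step 3 replaces the filtration bound.

**Step 1.** *Every object $A$ has an inflation $A\to GA$ in $\mathcal J$ through which every map in $\mathcal J$ with domain $A$ factors.*

List as $(m_i,e_i)_{i<\sigma}$ all pairs with $m_i:S_i'\to S_i$ in $\mathcal M$ and $e_i\in\operatorname{Ext}(S_i,A)$. Represent $m_i^*e_i$ by a conflation $A\to B_i\to S_i'$. A map $A\to Y$ lies in $\mathcal J$ if and only if it extends to every $B_i$.

Put $A^0=A$. Let $A^i\to A^{i+1}$ be the pushout of $A\to B_i$ along $A\to A^i$, and take colimits at limit stages. By (T), $A\to GA:=A^\sigma$ is an inflation. A map out of $A$ extends to $GA$ exactly when it extends to every $B_i$. This proves the claim.

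**Step 2.** Put $A_0=A$ and $A_{\alpha+1}=GA_\alpha$, with colimits at limit stages. Let $(X_\alpha)_{\alpha\le\lambda}$ be a chain in $\mathcal J$ with $X_0=A$. Then $1_A$ extends to compatible maps $A_\alpha\to X_\alpha$. Indeed, $A_\alpha\to X_\alpha\to X_{\alpha+1}$ lies in $\mathcal J$, so it extends to $A_{\alpha+1}$, and at limits we use the colimit property.

Hence $X_0\to X_\lambda$ factors through $A_\lambda$. It remains to show that $A_\lambda\in\operatorname{Ob}\mathcal J$.

**Step 3.** Let $m:S'\to S$ belong to $\mathcal M$, and let $e\in\operatorname{Ext}(S,A_\lambda)$ be represented by $A_\lambda\to E\to S$. By (T), each $A_\alpha\to A_\lambda$ is an inflation. By [B, Lemma 3.5] there are conflations
$$A_\lambda/A_\alpha\longrightarrow E/A_\alpha\longrightarrow S\qquad(\alpha<\lambda),\tag{2.1}$$
and (2.1) represents the image of $e$ in $\operatorname{Ext}(S,A_\lambda/A_\alpha)$.

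A compatible family of maps $E/A_\alpha\to Y$ is the same as a map $E\to Y$ vanishing on all $A_\alpha$, that is, on $A_\lambda$. Therefore
$$S=\varinjlim_{\alpha<\lambda}E/A_\alpha .$$
Since $S$ is $\lambda$-presentable, $1_S$ lifts to some $E/A_\alpha$, and for this $\alpha$ the conflation (2.1) splits. The exact sequence
$$\operatorname{Ext}(S,A_\alpha)\to\operatorname{Ext}(S,A_\lambda)\to\operatorname{Ext}(S,A_\lambda/A_\alpha)$$
shows that $e$ comes from some $e'\in\operatorname{Ext}(S,A_\alpha)$. The class $m^*e'$ dies in $\operatorname{Ext}(S',A_{\alpha+1})$, because $A_\alpha\to A_{\alpha+1}$ lies in $\mathcal J$. Thus $m^*e=0$. ∎

### Part (2)

Let $k$ be a field. Let $\mathcal A$ be the category of all inverse systems $V=(V_\xi)_{\xi<1+\theta}$ of $k$-vector spaces. It is a locally finitely presentable Grothendieck category with a generating set of projectives.

For $1\le a\le1+\theta$, let $P_a$ have $k$ in the positions $\xi<a$, joined by identity maps, and $0$ elsewhere. Then $\operatorname{Hom}(P_a,V)=\varprojlim_{\xi<a}V_\xi$. In particular, $P_{a+1}$ is finitely presentable and projective.

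Let $\mathcal S$ consist of the objects $S_a=P_{a+1}/P_a$ for $1\le a<1+\theta$. Since $a<\lambda$ and $P_a=\bigcup_{\xi<a}P_{\xi+1}$, each $S_a$ is $\lambda$-presentable. We have
$$\operatorname{Ext}(S_a,V)=\operatorname{coker}\Big(V_a\to\varprojlim_{\xi<a}V_\xi\Big).\tag{2.2}$$

*Lower bound.* By (2.2), $\operatorname{Ext}(S_a,P_b)=0$ for $a\ne b$. So each inclusion $P_b\to P_{b+1}$ is a ghost. For $1\le\alpha<\theta$, the inclusion $P_1\to P_{1+\alpha}$ therefore lies in $\mathfrak g_{\mathcal S}^{(\alpha)}$.

If $V\in\mathcal S^\perp$, then (2.2) and transfinite induction show that $V_{1+\alpha}\to V_0$ is onto. Since $P_{1+\alpha}$ is zero in position $1+\alpha$, every map $V\to P_{1+\alpha}$ vanishes in position $0$. Hence $P_1\to P_{1+\alpha}$ is not in $\langle\mathcal S^\perp\rangle$.

*Upper bound.* Repeat Step 2 with length $\theta$, but at stage $\xi$ use the construction $G$ for the single object $S_{1+\xi}$. The composite of every $\theta$-chain of ghosts starting at $A$ factors through $A_\theta$.

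The map $A_\xi\to A_{\xi+1}$ is an isomorphism outside position $1+\xi$. By (2.2) it induces a surjection on $\operatorname{Ext}(S_{1+\xi},-)$, and by construction this surjection is zero. So $\operatorname{Ext}(S_{1+\xi},A_{\xi+1})=0$. Later stages do not change the positions $\le1+\xi$. Thus $A_\theta\in\mathcal S^\perp$. ∎

## 3. Towers

From now on we work with modules over a ring $R$. Let $\mathcal S$ be a set of modules and $M$ a module. Choose an extension $0\to C\to E_e\to M\to0$ for each $C\in\mathcal S$ and $e\in\operatorname{Ext}(M,C)$. Let $H_{\mathcal S}M$ be the fibre product of all the $E_e$ over $M$.

The map $H_{\mathcal S}M\to M$ is onto, and its kernel is a product of members of $\mathcal S$. A map $X\to M$ lifts to $H_{\mathcal S}M$ if and only if it lies in $\mathfrak c_{\mathcal S}$. In particular, $H_{\mathcal S}M\to M$ lies in $\mathfrak c_{\mathcal S}$.

Now let $\mathcal S$ be a class, and choose subsets $\mathcal S_\alpha\subseteq\mathcal S$. Define
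$$M_0=M,\qquad M_{\alpha+1}=H_{\mathcal S_\alpha}M_\alpha,\qquad M_\gamma=\varprojlim_{\alpha<\gamma}M_\alpha\quad(\gamma\text{ a limit}).\tag{3.1}$$
All transition maps are onto. If $\mathcal S$ is a set and every $\mathcal S_\alpha$ equals $\mathcal S$, we call (3.1) the *universal tower* over $M$.

**Lemma 3.1.** *If $M_\alpha\to M$ factors through a module in ${}^\perp\mathcal S$, then $\mathfrak c_{\mathcal S}^\alpha(-,M)=\langle{}^\perp\mathcal S\rangle(-,M)$. For the universal tower the converse holds too, and $\mathfrak c_{\mathcal S}^\alpha(X,M)$ consists exactly of the maps that lift to $M_\alpha$.*

*Proof.* A map in $\mathfrak c_{\mathcal S}^\alpha(X,M)$ is a finite sum of composites $X\to Y_\alpha\to Y_0\to M$, where $(Y_\xi)$ is a tower in $\mathfrak c_{\mathcal S}$. The map $Y_0\to M$ lifts to compatible maps $Y_\xi\to M_\xi$, because each composite $Y_{\xi+1}\to Y_\xi\to M_\xi$ is a coghost. So every map in $\mathfrak c_{\mathcal S}^\alpha(X,M)$ lifts to $M_\alpha$. For the universal tower, $M_\alpha\to M$ itself lies in $\mathfrak c_{\mathcal S}^\alpha$. All the assertions follow. ∎

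We also use the *dual Eklof lemma* [ET, Proposition 18]: a module cofiltered by members of $A^\perp$ belongs to $A^\perp$.

For a set $\mathcal T$ of right modules, put
$$\mathfrak t_{\mathcal T}=\{f:\operatorname{Tor}_1(N,f)=0\ \ \forall N\in\mathcal T\},\qquad\mathcal T^\top=\operatorname{Ob}\mathfrak t_{\mathcal T}.$$
The module $N^+=\operatorname{Hom}_{\mathbb Z}(N,\mathbb Q/\mathbb Z)$ is pure-injective, and $\operatorname{Ext}(-,N^+)\cong\operatorname{Tor}_1(N,-)^+$. So $\mathfrak t_{\mathcal T}$ is the coghost ideal of $\{N^+:N\in\mathcal T\}$, and the successor maps of its universal towers have pure-injective kernels.

If $\mathcal T$ represents all finitely presented right modules, then $\mathfrak t_{\mathcal T}=\Phi$ and $\mathcal T^\top=\mathrm{Flat}$. In this case we call the universal tower the *phantom tower*.

## 4. Ideals defined by Tor

Theorem B(1) is a special case of the next proposition.

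**Proposition 4.1.** *Let $\mathfrak t=\mathfrak t_{\mathcal T}$, and let $X,M$ be modules. Put $\mu=|X|+|R|+\aleph_0$ and $\nu=(2+|M|)^\mu$. Then $\mathfrak t^{\nu^+}(X,M)=\langle\mathcal T^\top\rangle(X,M)$.*

*Proof.* Put $\mathfrak i=\bigcap_{1\le\alpha<\nu^+}\mathfrak t^\alpha$, and let $(M_\alpha)$ be the universal tower. We claim that any $f:Y\to M$ in $\mathfrak i$ with $|Y|\le\mu$ factors as
$$Y\xrightarrow{h}Y'\xrightarrow{g}M,\qquad h\in\mathfrak t,\quad g\in\mathfrak i,\quad|Y'|\le\mu.$$

For $1\le\alpha<\nu^+$, lift $f$ to $M_{\alpha+1}$ and project to $M_\alpha$. This gives a lift $Y\to M_\alpha$ lying in $\mathfrak t$. Its image is contained in a pure submodule $Y_\alpha\subseteq M_\alpha$ of cardinality at most $\mu$. By purity, $\operatorname{Tor}_1(N,Y_\alpha)\to\operatorname{Tor}_1(N,M_\alpha)$ is injective for all $N$. So $Y\to Y_\alpha$ lies in $\mathfrak t$, while $Y_\alpha\to M$ lies in $\mathfrak t^\alpha$.

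Up to isomorphism of the middle term, there are at most $\nu$ diagrams $Y\to Y'\to M$ with $|Y'|\le\mu$. One of them therefore occurs for unboundedly many $\alpha<\nu^+$. This proves the claim.

Now let $f\in\mathfrak t^{\nu^+}(X,M)$. Iterating the claim gives a sequence $X\to X_1\to X_2\to\cdots$ of maps in $\mathfrak t$, and $f$ factors through its colimit. The colimit lies in $\mathcal T^\top$, since Tor commutes with direct limits. ∎

Over a right coherent ring, the finitely presented right modules satisfy the hypothesis of the next proposition. This gives Theorem B(2).

**Proposition 4.2.** *Suppose each $N\in\mathcal T$ fits into an exact sequence $0\to N'\to P\to N\to0$ with $P$ finitely generated projective and $N'\in\mathcal T$. Then $\mathfrak t_{\mathcal T}^\omega=\langle\mathcal T^\top\rangle$.*

*Proof.* Let $(M_\alpha)$ be a universal tower and $N\in\mathcal T$. Then $N$ has a resolution $P_\bullet$ by finitely generated projectives with all syzygies in $\mathcal T$. By dimension shifting, $M_{n+1}\to M_n$ induces zero on $\operatorname{Tor}_i(N,-)$ for every $i\ge1$.

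We have $P_\bullet\otimes M_\omega=\varprojlim_n(P_\bullet\otimes M_n)$, with surjective transition maps. The Milnor sequence [We, Theorem 3.5.8] reads
$$0\to{\varprojlim_n}^1\operatorname{Tor}_2(N,M_n)\to\operatorname{Tor}_1(N,M_\omega)\to\varprojlim_n\operatorname{Tor}_1(N,M_n)\to0.$$
Both outer terms vanish. So $M_\omega\in\mathcal T^\top$, and Lemma 3.1 applies. ∎

Without closure under syzygies there may be no bound at all.

**Proof of Theorem C(1).** Let $D=\mathbb Z(p^\infty)$, and let $R=\mathbb Z\oplus D$ be the trivial extension, with $D^2=0$. Fix $d\in D$ of order $p$. Put $N=R/dR$ and $S=N^+$. The annihilator of $d$ is $p\mathbb Z\oplus D=pR$, so
$$\operatorname{Tor}_1(N,X)=\{x\in X:dx=0\}/pX.$$

Suppose this group is zero, and put $X'=\{x\in X:Dx=0\}$. If $x\in X'$, then $x=py$ for some $y\in X$, and $Dy=(pD)y=Dx=0$. Thus $X'$ is $p$-divisible.

Given $\alpha$, choose a reduced abelian $p$-group $U$ with $p^\alpha U\ne0$, for example a generalized Prüfer group [F]. Regard abelian groups $W$ as $R$-modules with $DW=0$. Then $\operatorname{Tor}_1(N,W)=W/pW$. So the inclusions make $(p^\xi U)_{\xi\le\alpha}$ a tower in $\mathfrak c_{\{S\}}$, and the nonzero map $p^\alpha U\to U$ lies in $\mathfrak c_{\{S\}}^\alpha$.

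Suppose it factors through some $X\in{}^\perp S$. Then it factors through $X'$. But the image of $X'$ in $U$ is $p$-divisible, hence zero. This is a contradiction. ∎

The opposite of a module category satisfies (T). So this example also shows that (T) alone, with no presentability assumption, does not force ghost powers to converge.

## 5. The phantom ideal without coherence

Without coherence the Milnor argument is unavailable. For countable rings we instead factor the map $M_{\omega_1}\to M$ through a functor that is Ext-orthogonal to all cotorsion modules.

Let $\mathcal G$ be the Grothendieck category of additive functors from finitely presented right $R$-modules to abelian groups. Write $\widetilde Y=-\otimes_RY$. We use the following standard facts [P, §12.1]:

* the functor $Y\mapsto\widetilde Y$ is fully faithful;
* it takes pure exact sequences to exact sequences;
* it takes pure-injective modules to injective objects.

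Call $T\in\mathcal G$ *admissible* if it satisfies two conditions.

* **(A1)** $T$ preserves epimorphisms.
* **(A2)** If $u:N\to N'$ and $x\in T(N)$ satisfy $T(u)x=0$, then $x$ maps to zero in $T(N/K)$ for some finitely generated $K\subseteq\ker u$.

**Lemma 5.1.** *Let $\kappa>|R|+\aleph_0$ be regular, and let $(M_\alpha)$ be a phantom tower. Then the image $T$ of $\widetilde{M_\kappa}\to\prod_{\alpha<\kappa}\widetilde{M_\alpha}$ is admissible.*

*Proof.* (A1) holds because $T$ is a quotient of $\widetilde{M_\kappa}$.

Let $x=(x_\alpha)\in T(N)$ with $T(u)x=0$. Put $\bar N=N/\ker u\subseteq N'$, and let $\bar x_\alpha$ be the image of $x_\alpha$ in $\bar N\otimes M_\alpha$. The element $\bar x_{\alpha+1}$ dies in $N'\otimes M_{\alpha+1}$, so it comes from $\operatorname{Tor}_1(\operatorname{coker}u,M_{\alpha+1})$. As $M_{\alpha+1}\to M_\alpha$ is phantom, $\bar x_\alpha=0$.

Tensor products commute with direct limits, so $x_\alpha$ dies in $(N/K_\alpha)\otimes M_\alpha$ for some finitely generated $K_\alpha\subseteq\ker u$. There are fewer than $\kappa$ such submodules. One of them works for unboundedly many $\alpha<\kappa$, and hence for all of them. ∎

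**Proposition 5.2.** *Let $R$ be countable, $T$ admissible, and $C$ a cotorsion module. Then $\operatorname{Ext}_{\mathcal G}(T,\widetilde C)=0$.*

*Proof.* **Step 1: reduction to countable $T(R)$.** A skeleton of the finitely presented right modules has countably many morphisms. Suppose $T\ne0$. Start from a nonzero element, and close off in $\omega$ steps under the group operations, the maps $T(u)$, and chosen preimages under the $T(u)$ whenever these exist. This gives a nonzero subfunctor $T'$ with countable values such that
$$T'(N')\cap\operatorname{im}T(u)=\operatorname{im}T'(u)\qquad\text{for all }u:N\to N'.\tag{5.1}$$
The functor $T'$ satisfies (A1) by (5.1), and it inherits (A2) from $T$.

The quotient $T/T'$ clearly satisfies (A1). Suppose $x\in T(N)$ and $T(u)x\in T'(N')$. By (5.1) there is $x'\in T'(N)$ with $T(u)(x-x')=0$. Applying (A2) to $x-x'$ proves (A2) for $T/T'$.

If $(T_i)$ is a chain of subfunctors with admissible quotients, then $T/\bigcup T_i$ is admissible, since any element $T(u)x$ of the union lies in some $T_i(N')$. By transfinite recursion, $T$ therefore has a continuous filtration whose factors are admissible and have countable values. By Eklof's lemma ([ET, Lemma 1]; for exact categories, [EFHO, §5.4]), the class ${}^\perp\widetilde C$ is closed under such filtrations. So we may assume $T(R)$ is countable.

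**Step 2: a formula for $\operatorname{Hom}(T,\widetilde Y)$.** Enumerate $T(R)$ as $x_1,x_2,\dots$, allowing repetitions, and put $x^{n}=(x_1,\dots,x_n)\in T(R^n)$. Identify a map $a:R^n\to N$ with an element of $N^n\subseteq N^{(\omega)}$. Then $a\mapsto T(a)x^n$ defines a morphism
$$\varepsilon:\widetilde{R^{(\omega)}}\to T,$$
which is an epimorphism by (A1).

Let $\mathcal K_n$ be the countable set of finitely generated submodules $K\subseteq R^n$ such that $x^n$ dies in $T(R^n/K)$. By (A2), $\varepsilon(a)=0$ if and only if $\ker a$ contains a member of $\mathcal K_n$.

For $m\ge n$, let $\pi:R^m\to R^n$ be the projection onto the first $n$ coordinates. Given finitely many $L_i\in\mathcal K_{n_i}$ with $n_i\le m$, there is $K\in\mathcal K_m$ with $\pi K\subseteq L_i$ for every $i$. To see this, apply (A2) to $R^m\to\bigoplus_iR^{n_i}/L_i$. By countability we can thus choose $K_m\in\mathcal K_m$ recursively so that

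* $\pi K_{m+1}\subseteq K_m$ for all $m$, and
* each $L\in\mathcal K_n$ contains $\pi K_m$ for all large $m$.

Then $\varepsilon(a)=0$ if and only if $a\pi$ kills $K_m$ for some $m\ge n$.

For a module $Y$ put
$$K_mY=\operatorname{im}(K_m\otimes Y\to Y^m)=\ker\big(Y^m\to(R^m/K_m)\otimes Y\big).$$
A morphism $\widetilde{R^{(\omega)}}\to\widetilde Y$ is a sequence $(y_i)$ in $Y$. It kills $\ker\varepsilon$ exactly when $(y_1,\dots,y_m)\in K_mY$ for all $m$. Hence, naturally in $Y$,
$$\operatorname{Hom}_{\mathcal G}(T,\widetilde Y)=\varprojlim_mK_mY.\tag{5.2}$$

**Step 3: vanishing.** Take a pure exact sequence $0\to C\to I\to C'\to0$ with $I$ pure-injective. By (5.2),
$$\operatorname{Ext}_{\mathcal G}(T,\widetilde C)=\operatorname{coker}\big(\varprojlim K_mI\to\varprojlim K_mC'\big).$$
By purity and the snake lemma, $0\to K_mC\to K_mI\to K_mC'\to0$ is exact. So the cokernel embeds in $\varprojlim^1K_mC$.

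Choose surjections $P_m\to K_m$ from finitely generated free right modules, and lift $K_{m+1}\to K_m$ to $P_{m+1}\to P_m$. The system $(P_m\otimes C)$ maps onto $(K_mC)$, and $\varprojlim^1$ is right exact on inverse sequences. The module $F=\varinjlim\operatorname{Hom}(P_m,R)$ is flat, and its telescope resolution gives
$${\varprojlim}^1(P_m\otimes C)=\operatorname{Ext}(F,C)=0.$$
Therefore $\varprojlim^1K_mC=0$. ∎

### Proof of Theorem B(3): the bound

Let $R$ be countable, and let $(M_\alpha)$ be the phantom tower over $M$. By [BEE] there is an exact sequence $0\to C\to F\to M\to0$ with $F$ flat and $C$ cotorsion. Pull it back to
$$0\to C\to E\to M_1\to0.$$
Each connecting map $\operatorname{Tor}_1(N,M_1)\to N\otimes C$ factors through the zero map $\operatorname{Tor}_1(N,M_1)\to\operatorname{Tor}_1(N,M)$. So this sequence is pure, and $0\to\widetilde C\to\widetilde E\to\widetilde{M_1}\to0$ is exact.

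Let $T$ be as in Lemma 5.1, with $\kappa=\omega_1$. The morphism $\widetilde{M_{\omega_1}}\to\widetilde{M_1}$ factors through $T$, so it lifts to $\widetilde E$ by Proposition 5.2. By full faithfulness, $M_{\omega_1}\to M_1$ lifts to $E$. Thus $M_{\omega_1}\to M$ factors through $F$, and Lemma 3.1 applies. ∎

### Proof of Theorem B(3): optimality

The argument is modelled on Chase's lemma on maps out of products. Let
$$R=\mathbb F_2[x_1,x_2,\dots]\big/\big(x_ix_j\ (i\ne j),\ \ x_i^{\,i+1}\big).$$
This ring is local. Its maximal ideal $J$ has basis $\{x_i^j:1\le j\le i\}$, and each element of $J$ is killed by almost all $x_i$.

Put $I_m=\operatorname{ann}(J^m)$, with $I_0=0$. Then $x_{m+1}\notin I_m$ and $J=\bigcup_mI_m$. So $J$ is T-nilpotent, and flat modules are projective by Bass's theorem [Ba].

Let $(M_\alpha)$ be the phantom tower over $M=R/J$. Suppose that, for some countable $\alpha$, the surjection $M_\alpha\to M$ factors through a flat module. Then it lifts to $R$, and the lift is onto because $R$ is local. So there is a least countable $\alpha$ admitting a surjection
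$$\varphi:M_\alpha\to R/I_m\quad\text{for some }m.$$
We have $\alpha>0$, since $J$ does not kill $R/I_m$.

If $\alpha=\gamma+1$, put $\gamma_n=\gamma$ for all $n<\omega$. If $\alpha$ is a limit, choose an increasing cofinal sequence $(\gamma_n)$ in $\alpha$. Put $L_n=\ker(M_\alpha\to M_{\gamma_n})$.

For each $n$, there are infinitely many $i$ with $x_i^2\varphi(L_n)\ne0$. Otherwise $J^r\varphi(L_n)=0$ for some $r\ge2$. Then $\varphi$ would induce a surjection $M_{\gamma_n}\to R/I_{m+r}$, contrary to the minimality of $\alpha$.

Choose $m+1<i_0<i_1<\cdots$ and $z_n\in L_n$ with $x_{i_n}^2\varphi(z_n)\ne0$. Consider the system
$$x_{m+1}w=0,\qquad x_{i_n}w=x_{i_n}^2z_n\quad(n<\omega).$$
Each equation is satisfied by $w_l=\sum_{n\le l}x_{i_n}z_n$ for all large $l$. The whole system then has a solution $w\in M_\alpha$:

* If $\alpha$ is a successor, $L_0$ is pure-injective, hence algebraically compact, and contains a solution.
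* If $\alpha$ is a limit, the $w_l$ converge to a solution in $M_\alpha=\varprojlim M_{\gamma_n}$.

The first equation shows that $\varphi(w)$ is not a unit of $R/I_m$. So $\varphi(w)$ is killed by almost all $x_i$. This contradicts $x_{i_n}\varphi(w)\ne0$ for all $n$. By Lemma 3.1, $\Phi^\alpha\ne\langle\mathrm{Flat}\rangle$ for every $\alpha<\omega_1$. ∎

### Proof of Theorem B(4)

A weakly compact $\kappa$ is inaccessible, and every tree of height $\kappa$ with levels of size $<\kappa$ has a cofinal branch [K, §7]. By inaccessibility, the phantom tower over $M$ satisfies $|M_\alpha|<\kappa$ for $\alpha<\kappa$. By Lemma 3.1 it suffices to show that $M_\kappa$ is flat.

Let $a$ be a row over $R$ and $x\in M_\kappa^n$ a column with $ax=0$. Apply Lemma 5.1 to $a:R^n\to R$. We get an $n\times m$ matrix $B$ with $aB=0$ and $x_\alpha\in BM_\alpha^m$ for all $\alpha<\kappa$.

The nonempty sets $\{y\in M_\alpha^m:By=x_\alpha\}$ are the levels of a tree, ordered by the transition maps. A cofinal branch is an element $y\in M_\kappa^m$ with $By=x$. This verifies the equational criterion for flatness. ∎

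### Proof of Corollary B′

Let $\alpha$ be $\omega$ or $\omega_1$, as appropriate. Let $C$ be cotorsion, and take $0\to C\to I\to M\to0$ with $I$ injective. Let $(M_\xi)$ be the phantom tower over $M$, and put $Z_\xi=I\times_MM_\xi$. This tower shows that $Z_\alpha$ is $\alpha$-cofiltered by pure-injectives.

By Theorem B, $M_\alpha\to M$ factors through a flat module. So the pulled-back sequence $0\to C\to Z_\alpha\to M_\alpha\to0$ splits. The converse follows from the dual Eklof lemma, since pure-injectives are cotorsion. ∎

## 6. Arbitrary coghost ideals and Salce's problem

Classes are taken to be definable with parameters. Given a class $\mathcal S$, a cardinal $\kappa$ is *$\mathcal S$-strong* if for every ordinal $\theta$ there is an elementary embedding $j:V\to\mathcal N$ into a transitive class, with critical point $\kappa$, such that
$$j(\kappa)>\theta,\qquad V_\theta\subseteq\mathcal N,\qquad j(\mathcal S\cap V_\kappa)\cap V_\theta=\mathcal S\cap V_\theta.\tag{6.1}$$
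Such a $\kappa$ is inaccessible, and $j$ fixes $V_\kappa$ pointwise.

*Ord is Woodin* says that for every class $\mathcal S$ there are arbitrarily large $\mathcal S$-strong cardinals. It holds in $V_\delta$ when $\delta$ is a Woodin cardinal [K, §26].

We use $j$ to produce a map going up a tower. Wilson [W] uses elementary embeddings in a similar way to derive the weak Vopěnka principle.

**Proposition 6.1.** *Let $\mathcal S$ be a class of $R$-modules, let $\kappa$ be $\mathcal S$-strong, and suppose $R,M\in V_\kappa$. Form the tower (3.1) with $\mathcal S_\alpha=\mathcal S\cap V_\alpha$. Then $M_\kappa\in{}^\perp\mathcal S$.*

*Proof.* By inaccessibility we may take $M_\alpha\in V_\kappa$ for all $\alpha<\kappa$. The module $M_\kappa$ consists of the compatible sequences $x=(x_\alpha)_{\alpha<\kappa}$.

Let
$$0\to C\to E\xrightarrow{\rho}M_\kappa\to0\tag{6.2}$$
be exact, with $C\in\mathcal S$. Choose $\theta>\kappa$ so that all modules and maps in (6.2) lie in $V_\theta$, and take $j$ as in (6.1). Then (6.2) belongs to $\mathcal N$.

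Applying $j$ to $(M_\alpha)_{\alpha<\kappa}$ gives a system $(M'_\alpha)_{\alpha<j(\kappa)}$ in $\mathcal N$, over the ring $j(R)=R$. It agrees with the original tower below $\kappa$. So the projections to the levels below $\kappa$ define a homomorphism $M'_\theta\to M_\kappa$ in $\mathcal N$. Let $q$ be the composite
$$q:M'_{\theta+1}\to M'_\theta\to M_\kappa.$$

*The map $q$ lifts to $E$.* By elementarity, $\mathcal N$ satisfies that $M'_{\theta+1}\to M'_\theta$ is a coghost for the set $j(\mathcal S\cap V_\kappa)\cap V_\theta$. This set contains $C$. Hence the pullback of (6.2) along $q$ splits in $\mathcal N$. So there is a homomorphism $t:M'_{\theta+1}\to E$ with $\rho t=q$.

*The map $q$ has a section in $V$.* For $x\in M_\kappa$, the element $j(x)$ is a compatible sequence in $(M'_\alpha)_{\alpha<j(\kappa)}$. Put
$$s(x)=j(x)_{\theta+1}.$$
The map $s$ is $R$-linear, because $j$ is elementary and fixes $R$ pointwise. For $\alpha<\kappa$ we have $j(x)_\alpha=j(x_\alpha)=x_\alpha$. Thus $qs=1$.

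Therefore $\rho ts=1$, and (6.2) splits. ∎

**Proof of Theorem C(2).** Choose an $\mathcal S$-strong $\kappa$ with $R,M\in V_\kappa$. Proposition 6.1 and Lemma 3.1 give the first assertion.

Now let $(\mathcal F,\mathcal C)$ be a cotorsion pair, and take $\mathcal S=\mathcal C$. For every $M$ we obtain
$$0\to L\to M_\kappa\to M\to0\quad\text{with }M_\kappa\in\mathcal F.$$
The modules $\ker(M_\alpha\to M)$ cofilter $L$ by products of members of $\mathcal C$. So $L\in\mathcal C$ by the dual Eklof lemma. The pair thus has enough projectives, and by Salce's lemma [Sa] it is complete. ∎

**Proof of Theorem C(3).** Suppose $\mathfrak c_{\{\mathbb Z\}}^\alpha(-,\mathbb Q)=\langle{}^\perp\mathbb Z\rangle(-,\mathbb Q)$, and let $(M_\xi)$ be the universal tower over $\mathbb Q$. Then $M_\alpha\to\mathbb Q$ factors through some $W\in{}^\perp\mathbb Z$. By Lemma 3.1, every map from a group in ${}^\perp\mathbb Z$ to $\mathbb Q$ lifts to $M_\alpha$, hence to $W$. So $W\to\mathbb Q$ is a ${}^\perp\mathbb Z$-precover, and no such precover exists in the model of [ES]. ∎

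**What remains open.** For rings that are neither countable nor right coherent, we do not decide (Q3) in general. For such rings, our answer to (Q2) uses a weakly compact cardinal above $|R|+|M|$, and we do not know whether it is needed.
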